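\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\K}{\mathcal K}
\newcommand{\bK}{\mathbf K}
\newcommand{\sk}{\preccurlyeq}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\ortp}{\mathrm{ortp}}
\newcommand{\gS}{\mathcal S}
\newcommand{\G}{\mathcal G}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fL}{\mathfrak L}
\newcommand{\rmod}{R\text{-}\mathrm{Mod}}
\newcommand{\Ab}{\mathbb Z\text{-}\mathrm{Mod}}
\newcommand{\step}[2]{\begin{enumerate}[label=$(*_{#1})$,leftmargin=*]\item #2\end{enumerate}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
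\newtheorem{notation}[theorem]{Notation}
\newtheorem{context}[theorem]{Context}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{introthm}{Theorem}

\begin{document}

\begin{abstract}
We determine which hypotheses are needed in the almost stability theorems of Paolini--Shelah and Carnevale--Paolini for classes of modules. We prove the following in ZFC.

1. A $\mu$-AEC of $R$-modules with a syntactic strong submodel relation is almost stable, whether or not it is tame. In particular, every AEC $\K$ of modules is almost stable. It is so in all $\lambda=\lambda^\xi$ for some $\xi<\beth_{(2^{\LS(\K)})^+}$, and this bound is optimal.

2. Every AEC $\K$ of modules with amalgamation is tame, and it is stable in all $\lambda=\lambda^{2^{\LS(\K)}}$. This exponent is optimal as well.

3. The syntactic hypothesis cannot be omitted. The class of all abelian groups carries a strong submodel relation which refines direct summands and gives a tame $\aleph_1$-AEC that is almost stable in no cardinal. This answers two questions of Carnevale and Paolini.
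\end{abstract}

\title[Stability and tameness in $\mu$-AECs of modules]{Stability and tameness in $\mu$-abstract elementary classes of modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Abstract elementary classes (AECs) were devised by Shelah as a setting for classification theory in which no logic is fixed in advance. If unions are required only for $\mu$-directed systems, one obtains the $\mu$-AECs of \cite{BGLRV}. Modules supply many of the known examples in both settings, and Carnevale and Paolini \cite{CP} have recently begun a general study of $\mu$-AECs of modules.

\smallskip
By classical work of Baur and Fisher, complete first-order theories of modules are stable. This paper is about how much of that theorem survives in AECs and $\mu$-AECs. The general results obtained so far assume tameness, that is, that orbital types are determined by their small restrictions. We show that this assumption is unnecessary, and that for AECs with amalgamation it is itself a theorem. The other assumption made in \cite{CP}, definability of the strong submodel relation, turns out to be indispensable.

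\subsection{Almost stability without tameness}

Mazari-Armida asked whether all AECs of modules with pure embeddings are stable \cite[Question~2.12]{Maz1}. Paolini and Shelah \cite{PS} gave a counterexample (see also \cite{HMW1}). They also introduced \emph{almost stability}, in which one counts only the types realized in a single extension, and proved that tame AECs of modules are almost stable. Under amalgamation almost stability is the same as stability. Hence, by Boney's tameness theorem \cite{Bon}, an AEC of modules with amalgamation is stable if there is a strongly compact cardinal above its L\"owenheim--Skolem number. The main theorem of \cite{CP}, Theorem~5.3 there, extends the result of \cite{PS} to tame $\mu$-AECs whose strong submodel relation is \emph{syntactic} (cf.~\ref{def:syntactic}).

Without tameness, stability is known for particular families of classes. Hyttinen, Mazari-Armida and Paolini \cite{HMP} prove it for a wide range of relations on $\rmod$, and Beard and Mazari-Armida \cite{BM} prove it for pure embeddings in classes closed under pure submodules. Neither result needs amalgamation. On the other hand, Herden, Mazari-Armida and Walton \cite{HMW2} have found failures of tameness in AECs of abelian groups. Our first result is the theorem of \cite{CP} with tameness deleted.

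\begin{introthm}[Theorem~\ref{thm:mu}]\label{intro:mu}
Let $\K=(\bK,\sk)$ be a $\mu$-AEC of $R$-modules, and suppose that $\sk$ is $\kappa$-syntactic on $\bK$ for some $\kappa=\kappa^{<\mu}\geq\LS_\mu(\K)$. Then there is $\xi$ such that $\K$ is almost $\lambda$-stable whenever $\lambda=\lambda^\xi$. If $\K$ has $\infty$-AP, it is stable in these cardinals.
\end{introthm}

AECs are always syntactic \cite{SV}, so for them no hypothesis remains. We also find the best bound on $\xi$.

\begin{introthm}[Theorem~\ref{thm:aec}, Proposition~\ref{prop:hanf}]\label{intro:aec}
For every AEC $\K$ of modules with $\LS(\K)=\kappa$ there is $\xi<\beth_{(2^\kappa)^+}$ such that $\K$ is almost $\lambda$-stable whenever $\lambda=\lambda^\xi$. For no $\kappa$ can $\beth_{(2^\kappa)^+}$ be replaced by a smaller cardinal.
\end{introthm}

In \cite{PS,CP}, Shelah's infinitary elimination of quantifiers for modules \cite{Sh} is used to count syntactic types, and tameness then converts this into a count of orbital types. We use elimination of quantifiers to produce strong submodels instead. It implies that every sufficiently pure submodule of $N$ which contains a certain small set is strong in $N$. Consequently, over a suitable $C\sk N$, each element of $N$ lies in a strong submodel $C+A$ with $A$ small. This module is a pushout, so it has few possible isomorphism types over $C$.

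\subsection{The effect of amalgamation}

Theorem~\ref{intro:aec} removes the large cardinal from the stability of AECs of modules with amalgamation. For such classes more is true.

\begin{introthm}[Theorems~\ref{thm:stable} and~\ref{thm:tame}, Proposition~\ref{prop:exponent}]\label{intro:ap}
Let $\K$ be an AEC of modules with amalgamation and $\LS(\K)=\kappa$.
\begin{enumerate}[(1),leftmargin=*]
\item $\K$ is $\lambda$-stable whenever $\lambda=\lambda^{2^\kappa}$.
\item $\K$ is $\xi$-tame for some $\xi<\beth_{(2^\kappa)^+}$.
\end{enumerate}
For each $\kappa$ there is such a class which is stable in no other cardinal $\lambda\geq\kappa$.
\end{introthm}

Part (1) rests on the action of the endomorphism ring of a homogeneous model. For part (2) we show that two distinct types with the same small restrictions can be combined, by pushouts, into $2^\lambda$ types over a model of size $\lambda$. Thus tameness is deduced from stability. Amalgamation is needed here: one fixed AEC of modules over a countable ring fails to be $\kappa$-tame for every $\kappa$ below the first measurable cardinal (Proposition~\ref{prop:nontame}). If there are no measurable cardinals, this class is covered by Theorem~\ref{intro:aec} but not by the theorems of \cite{PS,CP}.

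\subsection{A non-syntactic class of abelian groups}

Carnevale and Paolini ask whether a $\mu$-AEC of modules can fail to be syntactic, and whether this can happen on $\rmod$ for a relation refining direct summands \cite[Question~5.5]{CP}. They also ask whether every strong submodel relation refines a syntactic one \cite[Question~5.6]{CP}, and they leave open whether strong coherence is needed in their almost stability theorem for relations refining direct summands. A single example settles all three points. Fix a prime $p$, and let $h_A$ denote transfinite $p$-height in the abelian group $A$.

\begin{introthm}[Theorem~\ref{thm:height}, Corollary~\ref{cor:height}]\label{intro:height}
For abelian groups $A\leq B$, let $A\sk B$ mean that
\[
h_A(a)\leq h_A(b)\iff h_B(a)\leq h_B(b)\qquad\text{for all }a,b\in A.
\]
Then $(\Ab,\sk)$ is a fully $\aleph_0$-tame $\aleph_1$-AEC which is not almost $\lambda$-stable for any $\lambda$. The relation $\sk$ refines direct summands, but it refines no syntactic relation that makes $\Ab$ a $\mu$-AEC.
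\end{introthm}

\section{Preliminaries}

\subsection{Abstract classes}

We follow the terminology of \cite[Sections~2--4]{CP} and recall what enters the proofs. An \emph{abstract class} $\K=(\bK,\sk)$ is a class of $\tau$-structures with a partial order that implies the substructure relation, both being invariant under isomorphism. If $M\sk N$ we call $M$ a \emph{strong submodel} of $N$; this notation includes the assertion $M,N\in\bK$. A \emph{$\K$-embedding} is an embedding with strong image. For $\mu$ regular, $\K$ is a \emph{$\mu$-AEC} if it satisfies the following.
\begin{enumerate}[(1),leftmargin=*]
\item (Coherence) If $M_0\leq M_1$ and $M_0,M_1\sk N$, then $M_0\sk M_1$.
\item (Continuity and smoothness) The union of a $\mu$-directed system in $\K$ is a strong extension of each member, and is strong in every common strong extension of the members.
\item (L\"owenheim--Skolem) There is $\kappa=\kappa^{<\mu}\geq|\tau|+\mu$ such that each $X\subseteq N\in\bK$ lies in a strong submodel of $N$ of size at most $|X|^{<\mu}+\kappa$. The least such $\kappa$ is $\LS_\mu(\K)$.
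\end{enumerate}
An \emph{AEC} is an $\aleph_0$-AEC. The class has \emph{AP} (respectively, \emph{$\infty$-AP}) if any two (respectively, any set of) strong extensions of a model $M$ have $\K$-embeddings over $M$ into a common model. A relation $\sk_1$ \emph{refines} $\sk_2$ if $M\sk_2N$ implies $M\sk_1N$.

For $M\sk N$ and $\bar b\in N^\gamma$, the \emph{orbital type} $\ortp(\bar b/M;N)$ is the class of $(\bar b,M,N)$ under the least equivalence relation that identifies $(\bar b,M,N)$ with $(f(\bar b),M,N')$ for each $\K$-embedding $f:N\to N'$ fixing $M$ pointwise. We write $\gS^\gamma(M)$ for the set of these types, and $\gS^\gamma(M;N)$ for the set of types of tuples from $N$.

\begin{definition}
Let $\lambda,\kappa$ be infinite cardinals and $\gamma$ an ordinal.
\begin{enumerate}[(1),leftmargin=*]
\item $\K$ is \emph{$(\lambda,\gamma)$-stable} if $|\gS^\gamma(M)|\leq\lambda$ for all $M\in\bK$ of size $\lambda$.
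\item $\K$ is \emph{almost $(\lambda,\gamma)$-stable} if $|\gS^\gamma(M;N)|\leq\lambda$ for all $M\sk N$ with $|M|=\lambda$.
\item $\K$ is \emph{$(\kappa,\gamma)$-tame} if distinct members of any $\gS^\gamma(M)$ have distinct restrictions to some $M_0\sk M$ of size at most $\kappa$. It is \emph{fully $\kappa$-tame} if this holds for all $\gamma$.
\end{enumerate}
We omit $\gamma$ when it is $1$. The class is \emph{(almost) stable} if it is so in unboundedly many $\lambda$, and \emph{tame} if it is $\kappa$-tame for some $\kappa$.
\end{definition}

\begin{fact}[{\cite[Remark~2.15, Lemmas~3.7 and~3.10, Corollary~3.13]{CP}}]\label{fact:ap}
\leavevmode
\begin{enumerate}[(1),leftmargin=*]
\item Under AP, $\ortp(\bar b_0/M;N_0)=\ortp(\bar b_1/M;N_1)$ if and only if there are $\K$-embeddings $g_\ell:N_\ell\to N$ over $M$ with $g_0(\bar b_0)=g_1(\bar b_1)$.
\item An AEC with AP has $\infty$-AP. Under $\infty$-AP, almost $(\lambda,\gamma)$-stability implies $(\lambda,\gamma)$-stability.
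\item Let $(\bK,\sk_2)$ be a $\mu$-AEC which is almost stable in $\lambda=\lambda^{<\mu}\geq\LS_\mu(\bK,\sk_2)$. Then every abstract class $(\bK,\sk_1)$ with $\sk_1$ refining $\sk_2$ is almost $\lambda$-stable.
\end{enumerate}
\end{fact}

\begin{definition}[{\cite[Definition~4.3, Remark~4.4]{CP}}]\label{def:syntactic}
The relation $\sk$ is \emph{$\kappa$-syntactic on $\bK$} if there is $\varphi(\bar x)\in\fL_{\infty,\infty}$ with $|\bar x|=\kappa$ such that, whenever $\bar a\in N^\kappa$ enumerates a substructure $A$ of some $N\in\bK$, we have $A\sk N$ if and only if $N\vDash\varphi(\bar a)$. It is \emph{syntactic} if this holds for all infinite $\kappa\geq|\tau|$.
\end{definition}

Enumerations may have repetitions. The statements ``every entry of $\bar x$ occurs in $\bar y$'' and ``$\bar x$ and $\bar y$ enumerate members $A\sk B$ of $\bK$'' depend only on atomic diagrams. They are therefore expressed by quantifier-free infinitary formulas, which we write $\bar x\subseteq\bar y$ and $\bar x\sk\bar y$. We write $A\prec_{\theta,\alpha}B$ if $A$ is an elementary substructure of $B$ for the formulas of $\fL_{\infty,\theta^+}$ of quantifier depth at most $\alpha$. A block of like quantifiers adds one to the depth.

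\subsection{Module theory}

Modules are unital left modules, and $\nu$ always denotes an infinite regular cardinal. A \emph{$\nu$-pp-formula} has the form $\exists\bar y\,\Sigma(\bar x,\bar y)$, where $\Sigma$ is a system of fewer than $\nu$ homogeneous linear equations in fewer than $\nu$ variables. Up to equivalence, these formulas are closed under conjunctions and existential quantifications of size less than $\nu$. Each such $\varphi$ defines a subgroup $\varphi(B)$ of $B^{|\bar x|}$, whose cosets we call \emph{$\nu$-pp-cosets} of $B$. A submodule $A$ is \emph{$\nu$-pure} in $B$ if $\varphi(A)=\varphi(B)\cap A^{|\bar x|}$ for all such $\varphi$. In that case the trace on $A$ of a $\nu$-pp-coset of $B$ is empty or is a $\nu$-pp-coset of $A$.

We regard the pushout $B_1\oplus_AB_2$ of two extensions of $A$ as a module $B_1+B_2$ in which $B_1\cap B_2=A$. It will be convenient to view a module with a distinguished submodule as a module over another ring.

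\begin{notation}
For $R$-modules $B'\leq B$, let $[B,B']$ be the module $B\oplus B'$ over $R[t]/(t^2)$ given by $t(b,b')=(b',0)$. We identify $B$ with the kernel of $t$ and $B'$ with its image.
\end{notation}

\begin{remark}\label{rem:pairs}
\leavevmode
\begin{enumerate}[(1),leftmargin=*]
\item If $A'\leq A$ and $A$ is $\nu$-pure in $B$, then $[A,A']$ is $\nu$-pure in $[B,A']$. Indeed, the second coordinates of a solution already lie in $A$. Keep them as parameters, and solve in $A$ for the first coordinates.
\item If $[A,A']\leq[B_\ell,B_\ell']$ for $\ell=1,2$ and $B_1'\cap A=A'$, then the pushout of these two extensions is $[B_1\oplus_AB_2,\,B_1'\oplus_{A'}B_2']$.
\end{enumerate}
\end{remark}

\section{Full submodules}

In this section we strengthen $\nu$-purity by a covering condition. The resulting relation is preserved by pushouts (Lemma~\ref{lem:full}), and for large $\nu$ it implies any prescribed amount of infinitary elementarity (Theorem~\ref{thm:qe}).

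\subsection{Definition and closure properties}

\begin{definition}
A submodule $A$ is \emph{$\nu$-full} in $B$ if it is $\nu$-pure in $B$ and, for each $\nu$-pp-formula $\varphi$, every family of fewer than $\nu$ many $\nu$-pp-cosets of $B$ that covers $\varphi(A)$ also covers $\varphi(B)$.
\end{definition}

Below, $\Theta$ is a sufficiently large regular cardinal.

\begin{lemma}\label{lem:full}
\leavevmode
\begin{enumerate}[(1),leftmargin=*]
\item If $A$ is $\nu$-full in $B$, so is every $\nu$-pure submodule of $B$ containing $A$.
\item Let $\fB\prec(H(\Theta),\in)$ be closed under sequences of length less than $\nu$, with $\nu\cup R\cup\{\nu,R\}\subseteq\fB$. Then $B\cap\fB$ is $\nu$-full in $B$ for each $R$-module $B\in\fB$.
\item If $A$ is $\nu$-full in $B$ and $\nu$-pure in $C$, then $C$ is $\nu$-full in $P=B\oplus_AC$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is immediate. For (2), note that $\fB$ contains all $\nu$-pp-formulas and all tuples of length less than $\nu$ from $B\cap\fB$, so $\nu$-purity follows by elementarity. Given fewer than $\nu$ cosets covering $\varphi(B\cap\fB)$, discard those with no representative in $\fB$. The remaining family belongs to $\fB$, and by elementarity it covers $\varphi(B)$.

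We prove (3). Let $L(\bar z)$ be a list of fewer than $\nu$ linear forms, and suppose that $L(\bar b+\bar c)$ lies in $C$, where $\bar b$ is from $B$ and $\bar c$ is from $C$. Then $L(\bar b)$ lies in $B\cap C=A$, so $L(\bar b)=L(\bar a)$ for some $\bar a$ from $A$. Hence $L(\bar a+\bar c)=L(\bar b+\bar c)$ and $L(\bar b-\bar a)=0$. This shows that $C$ is $\nu$-pure in $P$. The case $L(\bar b+\bar c)=0$ shows that $\varphi(P)=\varphi(B)+\varphi(C)$ for each $\nu$-pp-formula $\varphi$. By symmetry, $B$ is $\nu$-pure in $P$.

Now let fewer than $\nu$ many $\nu$-pp-cosets $X_j$ of $P$ cover $\varphi(C)$, and let $\bar c\in\varphi(C)$. The cosets $X_j-\bar c$ cover $\varphi(A)$. Their nonempty traces on $B$ are $\nu$-pp-cosets of $B$, so they cover $\varphi(B)$. Thus the $X_j$ cover $\varphi(B)+\bar c$ for every such $\bar c$.
\end{proof}

\subsection{Full submodules are elementary}

The next theorem is a form of Shelah's elimination of quantifiers \cite[Theorem~2.4]{Sh}, a result recently revisited by Banerjee \cite{Ban}. We claim no novelty for the elimination itself or for the covering lemma behind it. Shelah's statement concerns one fixed module, whereas we have to compare two, so we give a complete proof.

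\begin{theorem}\label{thm:qe}
Let $\theta\geq|R|+\aleph_0$, let $\alpha$ be an ordinal, and let $\nu>\beth_{2\cdot\alpha}(2^\theta)$. If $A$ is $\nu$-full in $B$, then $A\prec_{\theta,\alpha}B$.
\end{theorem}

\begin{lemma}\label{lem:test}
Let $\chi$ be infinite, let $G_j$ ($j<\chi$) be subgroups of an abelian group $G$, and let $X\subseteq G$. There is $T\subseteq X$ with $|T|\leq2^\chi$ such that, whenever each $X_j$ is empty or a coset of $G_j$ and $T\subseteq\bigcup_jX_j$, we have $X\subseteq\bigcup_jX_j$.
\end{lemma}

\begin{proof}
Otherwise choose recursively, for $i<(2^\chi)^+$, an element $x_i\in X$ and such a family $(X^i_j)_{j<\chi}$ which covers $\{x_k\mid k<i\}$ but misses $x_i$. Colour each pair $k<i$ with some $j$ such that $x_k\in X^i_j$. By the Erd\H{o}s--Rado theorem there are $k<l<i$ all of whose pairs have the same colour $j$. Then $x_k,x_l\in X^i_j$, so $x_l-x_k\in G_j$. Since $x_k\in X^l_j$, we get $x_l\in X^l_j$, a contradiction.
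\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qe}]
Put $\chi_\beta=\beth_{2\cdot\beta}(2^\theta)$. We define increasing sets $\Psi_\beta$, for $\beta\leq\alpha$, of $\nu$-pp-formulas with parameters from $A$. Their tuples of free variables have length less than $\theta^+$, and $|\Psi_\beta|\leq\chi_\beta$. Let $\Psi_0$ consist of the linear equations without parameters, and take unions at limits.

Suppose that $\Psi_\beta$ is given. For each pair of tuples of variables $\bar x,\bar y$ proceed as follows. For $\psi(\bar x,\bar y)\in\Psi_\beta$, let $\psi^\circ(\bar y)$ result from replacing $\bar x$ and all parameters by $0$. Each set $\psi(\bar a,B)$ is then empty or a coset of $\psi^\circ(B)$. For each set $u$ of such formulas let $\psi_u=\bigwedge u$. Let $T_u\subseteq\psi_u^\circ(A)$ be given by Lemma~\ref{lem:test} for the set $\psi_u^\circ(A)$ and the subgroups $\psi^\circ(B)$, indexed by all $\psi(\bar x,\bar y)\in\Psi_\beta$. To obtain $\Psi_{\beta+1}$, add the formulas $\exists\bar y\,\psi_u(\bar x,\bar y)$ and
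\begin{equation}\label{eq:cover}
\exists\bar y\Bigl(\psi_u(\bar x,\bar y)\wedge\bigwedge_{\bar t\in T_u}\psi^{\bar t}(\bar x,\bar y+\bar t)\Bigr),
\end{equation}
for all $u$ and all choices of formulas $\psi^{\bar t}(\bar x,\bar y)\in\Psi_\beta$. This adds at most $2^{2^{\chi_\beta}}=\chi_{\beta+1}$ formulas.

Write $\bar a\equiv_\beta\bar b$ if $\bar a$ and $\bar b$ satisfy the same members of $\Psi_\beta$ in $B$. By $\nu$-purity, for tuples from $A$ we may equally evaluate these formulas in $A$.

\step{1}{Let $D\in\{A,B\}$, let $\bar b$ be from $D$, and let $\bar a\equiv_{\beta+1}\bar b$. For each $\bar c$ from $B$ of length less than $\theta^+$ there is $\bar d$ from $D$ with $(\bar a,\bar c)\equiv_\beta(\bar b,\bar d)$.}

Let $u$ be the set of members of $\Psi_\beta$ satisfied by $(\bar a,\bar c)$. Some $\bar d_0$ from $D$ satisfies $\psi_u(\bar b,\bar y)$. If $(*_1)$ fails, then for each $\bar t\in T_u$ the tuple $(\bar b,\bar d_0+\bar t)$, which satisfies $\psi_u$, also satisfies some $\psi^{\bar t}\in\Psi_\beta\setminus u$. The corresponding formula \eqref{eq:cover} holds of $\bar b$. It therefore holds of $\bar a$, say with witness $\bar c_0$. So the sets $\psi(\bar a,B)-\bar c_0$, for $\psi\notin u$, cover $T_u$. They cover $\psi_u^\circ(A)$ by the choice of $T_u$, and then $\psi_u^\circ(B)$ by fullness. Since $\bar c-\bar c_0\in\psi_u^\circ(B)$, the tuple $(\bar a,\bar c)$ satisfies some $\psi\notin u$. This contradiction proves $(*_1)$.

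Now let $D,D'\in\{A,B\}$, and let $\bar a\equiv_\beta\bar b$ be tuples from $D$ and $D'$ respectively. By $(*_1)$ and induction on formulas, $\bar a$ satisfies in $D$ the same formulas of $\fL_{\infty,\theta^+}$ of depth at most $\beta$ as $\bar b$ does in $D'$. Take $\beta=\alpha$, $D=A$, $D'=B$ and $\bar a=\bar b$.
\end{proof}

\section{Almost stability without tameness}

\subsection{The results}

In this section we prove the following two theorems.

\begin{theorem}\label{thm:mu}
Let $\K=(\bK,\sk)$ be a $\mu$-AEC of $R$-modules, let $\kappa=\kappa^{<\mu}\geq\LS_\mu(\K)$, and suppose that $\sk$ is $\kappa$-syntactic on $\bK$. There is $\xi\geq\kappa$ such that $\K$ is almost $(\lambda,\gamma)$-stable for all $\lambda=\lambda^\xi$ and $\gamma<\xi^+$. If $\K$ has $\infty$-AP, it is $(\lambda,\gamma)$-stable for these $\lambda$ and $\gamma$.
\end{theorem}

\begin{theorem}\label{thm:aec}
If $\K$ is any AEC of $R$-modules and $\kappa=\LS(\K)$, then the conclusion of Theorem~\ref{thm:mu} holds with $\xi<\beth_{(2^\kappa)^+}$.
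\end{theorem}

We first show that full submodules are strong, and then count types. The first step uses continuity and smoothness. For this reason we make no claim about the abstract classes without union axioms that are allowed in \cite[Theorem~5.2]{CP}.

\subsection{Full submodules are strong}

That AECs are syntactic is due to Shelah and Villaveces \cite{SV}; see also Kueker \cite{Kue} and Leung \cite{Leu}. We need a bound on the depth of the defining formula, which we get by ranking the usual argument with interleaved chains.

\begin{lemma}\label{lem:depth}
Let $\K$ be an AEC and $\kappa\geq\LS(\K)$. Then $\sk$ is $\kappa$-syntactic on $\bK$, by a formula of $\fL_{\infty,\kappa^+}$ of depth less than $(2^\kappa)^+$.
\end{lemma}

\begin{proof}
Call a sequence $A_0\leq B_0\leq\dots\leq A_n\leq B_n$ of members of $\bK$ of size at most $\kappa$ \emph{bad} if $A_i\sk A_{i+1}$ and $B_i\sk B_{i+1}$ for $i<n$, but $A_0\not\sk B_0$. A bad sequence cannot be prolonged infinitely often: $A_0$ and $B_0$ would both be strong in the union, contrary to coherence. Thus every bad sequence has an ordinal rank in the tree of prolongations. The rank is invariant under isomorphism, and there are at most $2^\kappa$ isomorphism types. Hence the ranks that occur form an ordinal $\alpha<(2^\kappa)^+$.

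With all tuples of length $\kappa$, define recursively
\[
\varphi_\beta(\bar x):=\ (\bar x\sk\bar x)\wedge\bigwedge_{\gamma<\beta}\forall\bar y\,\exists\bar z\,\bigl(\bar y\subseteq\bar z\wedge\bar x\sk\bar z\wedge\varphi_\gamma(\bar z)\bigr).
\]
This formula has depth at most $2\cdot\beta$. We claim that $\varphi_\alpha$ works. By induction on $\beta$, using coherence and the L\"owenheim--Skolem axiom, enumerations of strong submodels of $N$ satisfy every $\varphi_\beta$.

Conversely, suppose that an enumeration of $A_0$ satisfies $\varphi_\alpha$ in $N\in\bK$, but $A_0\not\sk N$. Choose $B_0\sk N$ of size at most $\kappa$ containing $A_0$. Then $(A_0,B_0)$ is bad, of rank less than $\alpha$. Suppose that we have a bad sequence of rank $\rho$ ending in $A_n\leq B_n\sk N$, where $A_n$ satisfies $\varphi_\beta$ for some $\beta>\rho$. Then there is $A_{n+1}\leq N$ which satisfies $\varphi_\rho$, contains $B_n$, and strongly extends $A_n$. Choose $B_{n+1}\sk N$ of size at most $\kappa$ containing $A_{n+1}$. The longer sequence is bad and has rank less than $\rho$, so the construction continues forever. This is a contradiction.
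\end{proof}

\begin{lemma}\label{lem:strong}
Let $\K$ and $\kappa$ be as in Theorem~\ref{thm:mu}. Suppose that the formula $\varphi$ of Definition~\ref{def:syntactic} lies in $\fL_{\infty,\theta^+}$, where $\theta\geq\kappa$, and has depth $\delta$. Put $\alpha=\delta+3$.
\begin{enumerate}[(1),leftmargin=*]
\item If $A\prec_{\theta,\alpha}B$ and one of $A,B$ belongs to $\bK$, then $A\sk B$.
\item If $[B,B']\prec_{\theta,\alpha}[C,C']$ and $B'\sk B$, then $B\sk C$ and $C'\sk C$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\varphi(\bar x)$ implies that $\bar x$ enumerates a submodule. The submodules of a module $B$ enumerated by solutions of $\varphi$ in $B$ will be called its \emph{$\varphi$-submodules}.

\step{1}{A module belongs to $\bK$ if and only if it satisfies
\[
\forall\bar x\,\exists\bar y\,\bigl(\bar x\subseteq\bar y\wedge\varphi(\bar y)\bigr)\ \wedge\ \forall\bar x\bar y\,\bigl(\varphi(\bar x)\wedge\varphi(\bar y)\wedge\bar x\subseteq\bar y\to\bar x\sk\bar y\bigr).
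\]}

Members of $\bK$ satisfy this sentence by the L\"owenheim--Skolem axiom and coherence. Any model of the sentence is the union of its $\varphi$-submodules, and these form a $\kappa^+$-directed system in $\K$. As $\mu\leq\kappa$, the union is in $\bK$.

\step{2}{Let $B'\leq B\in\bK$. Then $B'\sk B$ if and only if every subset of $B'$ of size at most $\kappa$ lies in a $\varphi$-submodule of $B$ that is contained in $B'$.}

Necessity follows from the L\"owenheim--Skolem axiom in $B'$. For sufficiency, these $\varphi$-submodules form a $\kappa^+$-directed system in $\K$ by coherence, and smoothness applies to their union $B'$.

In (1), both modules are in $\bK$ by $(*_1)$. Every $\varphi$-submodule of $A$ is a $\varphi$-submodule of $B$, so $A\sk B$ by $(*_2)$. In (2), relativization to the kernel of $t$ gives $B\prec_{\theta,\alpha}C$, so $B\sk C$. The condition in $(*_2)$ is a sentence about $[B,B']$ of depth at most $\alpha$. It therefore holds in $[C,C']$, and $C'\sk C$.
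\end{proof}

\begin{corollary}\label{cor:strong}
Let $\K$ and $\kappa$ be as in Theorem~\ref{thm:mu}. There is a regular $\nu>\kappa$ such that:
\begin{enumerate}[(1),leftmargin=*]
\item if $A$ is $\nu$-full in $B\in\bK$, then $A\sk B$;
\item if $[B,B']$ is $\nu$-full in $[C,C']$ and $B'\sk B$, then $B\sk C$ and $C'\sk C$.
\end{enumerate}
If $\K$ is an AEC and $\kappa=\LS(\K)$, we can take $\nu<\beth_{(2^\kappa)^+}$.
\end{corollary}

\begin{proof}
With $\theta,\alpha$ as in Lemma~\ref{lem:strong}, let $\nu=\beth_{2\cdot\alpha}(2^\theta)^+$, and apply Theorem~\ref{thm:qe} over the rings $R$ and $R[t]/(t^2)$. For an AEC, Lemma~\ref{lem:depth} allows $\theta=\kappa$ and $\alpha<(2^\kappa)^+$.
\end{proof}

\subsection{The proofs of Theorems~\ref{thm:mu} and~\ref{thm:aec}}

The counting argument will be used again in Section~\ref{sec:ap}, so we state it for an arbitrary family of subgroups. Its first step is the local character argument of \cite[Theorem~4.14]{Maz2} and \cite[Lemma~7.28]{CP}. Pushouts and local character are also the basis of the stability proof in \cite{HMP}.

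\begin{definition}
Let $\G$ be a set of additive subgroups of powers of a module $N$. A submodule $D\leq N$ is \emph{$\G$-pure} if, whenever $(\bar d,\bar y)\in G\in\G$ and $\bar d$ is from $D$, there is $\bar y'$ from $D$ with $(\bar d,\bar y')\in G$.
\end{definition}

\begin{lemma}\label{lem:count}
Let $\K$ be an abstract class of $R$-modules, $N\in\bK$, and $\chi=\chi^{<\nu}\geq|R|+\nu$. Let $\G$ be a set of at most $\chi$ subgroups of powers $N^\delta$ with $\delta<\nu$. Suppose that there is $Y\subseteq N$ of size at most $2^\chi$ such that every $\G$-pure submodule containing $Y$ is strong in $N$. Then $|\gS^\gamma(M;N)|\leq\lambda$ whenever $M\sk N$, $|M|\leq\lambda=\lambda^\chi$ and $\gamma<\chi^+$.
\end{lemma}

\begin{proof}
Closing under witnesses in $\nu$ steps, we find a $\G$-pure $C\supseteq M\cup Y$ of size at most $\lambda$.

\step{1}{Each $\bar c\in N^\gamma$ lies in a submodule $A$ of size at most $\chi$ with $C+A\sk N$.}

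Again in $\nu$ steps, build a submodule $A$ of size at most $\chi$ containing $\bar c$ with the following property: if $(\bar m+\bar a,\bar y)\in G\in\G$ with $\bar m$ from $C$ and $\bar a$ from $A$, then $(\bar m_0+\bar a,\bar y_0)\in G$ for some $\bar m_0$ from $A\cap C$ and $\bar y_0$ from $A$. This is possible because one witness suffices for each pair $(\bar a,G)$. In that situation $(\bar m-\bar m_0,\bar y-\bar y_0)\in G$, so $(\bar m-\bar m_0,\bar y_1)\in G$ for some $\bar y_1$ from $C$. Then $(\bar m+\bar a,\bar y_0+\bar y_1)\in G$. Thus $C+A$ is $\G$-pure, and $(*_1)$ follows.

\step{2}{The set $A\cap C$ and the isomorphism type of $(A,\bar c)$ over $A\cap C$ determine $\ortp(\bar c/M;N)$.}

Suppose that $A\cap C=A'\cap C$ and that $f:(A,\bar c)\to(A',\bar c')$ is an isomorphism fixing this set pointwise. Since $C+A=C\oplus_{A\cap C}A$, and likewise for $A'$, the map $\mathrm{id}_C\cup f$ extends to an isomorphism $C+A\to C+A'$. Both modules are strong in $N$, so $\bar c$ and $\bar c'$ have the same type over $M$.

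There are at most $\lambda^\chi\cdot2^\chi=\lambda$ possibilities for the data in $(*_2)$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:mu} and~\ref{thm:aec}]
Take $\nu$ from Corollary~\ref{cor:strong} and put $\xi=\nu^{<\nu}$. In the case of an AEC we have $\xi<\beth_{(2^\kappa)^+}$. Given $N\in\bK$, let $\G$ consist of the solution sets of homogeneous systems of fewer than $\nu$ equations in fewer than $\nu$ variables. Then $|\G|\leq\xi$, and $\G$-purity is $\nu$-purity. By Lemma~\ref{lem:full}(2), $N$ has a $\nu$-full submodule $Y$ of size at most $\xi$. Every $\nu$-pure submodule containing $Y$ is $\nu$-full by Lemma~\ref{lem:full}(1), and hence strong. Apply Lemma~\ref{lem:count} with $\chi=\xi$. The assertion about $\infty$-AP follows from Fact~\ref{fact:ap}(2).
\end{proof}

\section{AECs of modules with amalgamation}\label{sec:ap}

\subsection{The results}

Throughout this section $\K=(\bK,\sk)$ is an AEC of $R$-modules with AP. We first lower the exponent in Theorem~\ref{thm:aec}, and then derive tameness.

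\begin{theorem}\label{thm:stable}
If $\kappa\geq\LS(\K)$, $\lambda=\lambda^{2^\kappa}$ and $\gamma<(2^\kappa)^+$, then $\K$ is $(\lambda,\gamma)$-stable.
\end{theorem}

\begin{theorem}\label{thm:tame}
Let $\kappa=\LS(\K)$. There is a regular $\nu<\beth_{(2^\kappa)^+}$ such that $\K$ is $((\nu+|\gamma|)^{<\nu},\gamma)$-tame for every ordinal $\gamma$.
\end{theorem}

The proof of Theorem~\ref{thm:tame} takes the union of a system indexed by finite sets, and so does not apply when $\mu>\aleph_0$. We leave the following open.

\begin{question}
Is every syntactic $\mu$-AEC of modules with $\infty$-AP tame?
\end{question}

\subsection{The proof of Theorem~\ref{thm:stable}}

In the proof of Theorem~\ref{thm:qe} the set of parameters grows with each quantifier. We show that this growth can be avoided in a module with many endomorphisms. In this subsection all tuples have length less than $\kappa^+$.

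\begin{proposition}\label{prop:generic}
Let $\kappa\geq|R|+\aleph_0$ and $\chi=2^\kappa$. Let $N$ be an $R$-module with endomorphism ring $E$, and let $\G$ be the set of groups $E\bar z=\{e(\bar z)\mid e\in E\}$, where $\bar z$ is a tuple from $N$. If $|\G|\leq\chi$, there is $Y\subseteq N$ of size at most $2^\chi$ such that every $\G$-pure submodule containing $Y$ is $\fL_{\infty,\kappa^+}$-elementary in $N$.
\end{proposition}

\begin{proof}
Take $\fB\prec(H(\Theta),\in)$ of size $2^\chi$, closed under $\chi$-sequences, with $N,\G\in\fB$ and $(2^\chi+1)\cup R\subseteq\fB$. Then $\G\subseteq\fB$. Put $C=N\cap\fB$. For $H\in\G$, let $C+H$ be the group of all sums of a tuple from $C$ and a member of $H$. Call $\bar z$ \emph{generic} if
\[
\bar z\in C+H\ \Longrightarrow\ \bar z\in H\qquad\text{for all }H\in\G.
\]
Equivalently, $\bar z\in E(\bar z-\bar p)$ for all $\bar p$ from $C$. The second form shows that subtuples of generic tuples are generic.

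\step{1}{For each $\bar z$ there is $\bar p$ from $C$ such that $\bar z-\bar p$ is generic and belongs to $E\bar z$. We call $\bar z-\bar p$ a \emph{generic part} of $\bar z$.}

Consider the cosets $\bar z+H$ with $H\in\G$ and $\bar z\in C+H$. Each belongs to $\fB$, hence so does the whole family. Its intersection is nonempty, and so contains a tuple $\bar p$ from $C$. Then $\bar z-\bar p\in H$ for all these $H$, one of which is $E\bar z$. This gives $(*_1)$.

\step{2}{If $\bar y$ is generic, there are $\bar y_i\in E\bar y$, for $i<\chi^+$, such that $\bar y_i-\bar y_j\notin C+H$ whenever $i\neq j$, $H\in\G$ and $E\bar y\not\subseteq H$.}

The group $E\bar y$ cannot be covered by $2^\chi$ cosets of such groups $H$. For otherwise some such cover would belong to $\fB$, and so be included in $\fB$. The coset containing $\bar y$ would then have a representative from $C$, contradicting genericity. Hence the $\bar y_i$ can be chosen recursively.

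Fix one sequence as in $(*_2)$ for each of the at most $\chi$ groups $E\bar y$ with $\bar y$ generic. Let $Y$ consist of $C$ and all entries of these sequences. Write $\bar a\equiv\bar b$ if $E(\bar a-\bar p)=E(\bar b-\bar p)$ for all $\bar p$ from $C$.

\step{3}{Let $D\supseteq Y$ be $\G$-pure, let $\bar b$ be from $D$, and let $\bar a\equiv\bar b$. For each $\bar c$ from $N$ there is $\bar d$ from $D$ with $(\bar a,\bar c)\equiv(\bar b,\bar d)$.}

After translating by a tuple from $C$, we may assume that $\bar z=(\bar a,\bar c)$ is generic. Put $G=E\bar z$. Since $\bar b\in E\bar a$ and $D$ is $\G$-pure, there is a tuple $\bar z_0=(\bar b,\bar d_0)\in G$ from $D$. Let $\bar z_0-(\bar p,\bar q)$ be a generic part of $\bar z_0$, and put $G_1=E(\bar z_0-(\bar p,\bar q))\subseteq G$. As $\bar a$ is generic, $\bar a\in E(\bar a-\bar p)=E(\bar b-\bar p)$. Hence $G_1$ contains a tuple $\bar z_1=(\bar a,\bar c_1)$.

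Let $(\bar z',\bar z_1',\bar y)$ be a generic part of $(\bar z,\bar z_1,\bar z-\bar z_1)$. It is the image of that tuple under an endomorphism. So $\bar z'=\bar z_1'+\bar y$, $\bar z_1'\in G_1$, and $\bar y$ is a member of $G$ of the form $(\bar 0,\bar f)$. Also $\bar z\in E\bar z'$, because $\bar z$ is generic and $\bar z-\bar z'$ is from $C$. Therefore
\begin{equation}\label{eq:sum}
G=G_1+E\bar y.
\end{equation}
The tuple $\bar y$ is generic; let $(\bar y_i)_{i<\chi^+}$ be the sequence fixed for $E\bar y$. For each $H\in\G$ with $E\bar y\not\subseteq H$, at most one $i$ satisfies $\bar z_0+\bar y_i\in C+H$. Choose an $i$ which does so for no such $H$, and put $\bar w=\bar z_0+\bar y_i$. Then $\bar w=(\bar b,\bar d)$ for some $\bar d$ from $D$, and $\bar w\in G$.

Suppose that $\bar w\in C+H$ with $H\in\G$. Then $E\bar y\subseteq H$ by the choice of $i$. Hence $\bar z_0\in C+H$, so $G_1\subseteq H$, and $G\subseteq H$ by \eqref{eq:sum}. It follows that, for $\bar r$ from $C$, we have $\bar w-\bar r\in H$ if and only if $G\subseteq H$ and $\bar r\in H$. The same holds for $\bar z$, since it is generic. Thus $\bar z\equiv\bar w$, proving $(*_3)$.

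Tuples related by $\equiv$ satisfy the same linear equations. Applying $(*_3)$ to $D$ and to $N$ itself, we see that $\equiv$ is a back-and-forth system between $D$ and $N$. It relates each tuple from $D$ to itself, so $D$ is $\fL_{\infty,\kappa^+}$-elementary in $N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
By Fact~\ref{fact:ap}(2) it suffices to bound $\gS^\gamma(M;N_0)$ for $M\sk N_0$ with $|M|=\lambda$. Build a continuous strong chain $(N_i)_{i<\kappa^+}$ such that each isomorphism between strong submodels of $N_i$ extends to an isomorphism between strong submodels of $N_{i+1}$ that both contain $N_i$. For a single isomorphism this takes two applications of AP, and we treat the isomorphisms one after another. In the union $N$, every isomorphism between strong submodels of size at most $\kappa$ extends to an automorphism.

Each tuple $\bar z$ of length less than $\kappa^+$ lies in some $A\sk N$ of size at most $\kappa$, and there are at most $2^\kappa$ isomorphism types of pairs $(A,\bar z)$. So $\mathrm{Aut}(N)$ has at most $2^\kappa$ orbits on such tuples. As $E\bar z$ depends only on the orbit of $\bar z$, Proposition~\ref{prop:generic} applies to $N$. By Lemmas~\ref{lem:depth} and~\ref{lem:strong}(1), every $\G$-pure submodule containing $Y$ is strong in $N$. Lemma~\ref{lem:count}, with $\nu=\kappa^+$ and $\chi=2^\kappa$, now gives $|\gS^\gamma(M;N_0)|\leq|\gS^\gamma(M;N)|\leq\lambda$.
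\end{proof}

\subsection{The proof of Theorem~\ref{thm:tame}}

We glue many copies of the domain of two types over a small submodel, and realize either type at will over each copy.

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
Take $\nu<\beth_{(2^\kappa)^+}$ from Corollary~\ref{cor:strong}, fix $\gamma$, and put $\xi=(\nu+|\gamma|)^{<\nu}$. Suppose that $p_0\neq p_1$ in $\gS^\gamma(M)$ agree over every strong submodel of $M$ of size at most $\xi$. Call a model \emph{closed} if it is $\nu$-pure in all its strong extensions.

\step{1}{There is a closed $N$ with $M\sk N$ that contains realizations $\bar a_0,\bar a_1$ of $p_0,p_1$.}

By AP, both types are realized in one strong extension $N^0$ of $M$. Build a continuous strong chain $(N^i)_{i<\nu}$ as follows. To obtain $N^{i+1}$, run through the systems of fewer than $\nu$ equations with parameters in $N^i$. Whenever the system at hand has a solution in a strong extension of the current model, pass to such an extension. Since $\nu$ is regular, the union $N$ of the chain is closed.

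Choose $\fB$ as in Lemma~\ref{lem:full}(2), of size $\xi$, containing $M$, $N$ and the entries of $\bar a_0,\bar a_1$. Put $M_0=M\cap\fB$ and $N_0=N\cap\fB$. By that lemma the inclusions
\[
M_0\leq M,\qquad N_0\leq N,\qquad[N_0,N_0]\leq[N,N],\qquad[N_0,M_0]\leq[N,M]
\]
are $\nu$-full. In particular $M_0\sk M$ and $M_0\sk N_0\sk N$. The types $p_0,p_1$ agree over $M_0$, so $M_0\neq M$. By Fact~\ref{fact:ap}(1) there are $\K$-embeddings $g_0,g_1:N_0\to N_*$ over $M_0$ with $g_0(\bar a_0)=g_1(\bar a_1)$. Call this tuple $\bar c$.

\step{2}{$N_0$ is closed. Hence the images of $g_0$ and $g_1$ are $\nu$-pure in $N_*$.}

Suppose that a system of fewer than $\nu$ equations over $N_0$ has a solution in a strong extension of $N_0$. By AP it has one in a strong extension of $N$, hence in $N$, and hence in $N_0$.

For $\ell\in\{0,1\}$ let $P_\ell$ be the pushout of $N_0\leq N$ and $g_\ell:N_0\to N_*$. We regard $N$ and $N_*$ as submodules of $P_\ell$. Inside $P_\ell$ we then have $\bar a_\ell=\bar c$ and $M\cap N_*=M_0$.

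\step{3}{$N\sk P_\ell$, and $[N_*,M_0]$ is $\nu$-full in $[P_\ell,M]$.}

Identify $N_0$ with its image under $g_\ell$. By $(*_2)$ and Remark~\ref{rem:pairs}(1), the inclusions $[N_0,N_0]\leq[N_*,N_0]$ and $[N_0,M_0]\leq[N_*,M_0]$ are $\nu$-pure. Push out the $\nu$-full inclusions $[N_0,N_0]\leq[N,N]$ and $[N_0,M_0]\leq[N,M]$ along them. By Lemma~\ref{lem:full}(3), $[N_*,N_0]$ is $\nu$-full in $[P_\ell,N]$ and $[N_*,M_0]$ is $\nu$-full in $[P_\ell,M]$. As $N_0\sk N_*$, Corollary~\ref{cor:strong}(2) gives $N\sk P_\ell$.

By Theorem~\ref{thm:stable}, applied with $\kappa+|\gamma|$ in place of $\kappa$, there is $\lambda\geq|M|$ such that $\K$ is $(\lambda,\gamma)$-stable. For $F\subseteq\lambda$, let $M^F$ be the wide pushout over $M_0$ of copies of $M$ indexed by $F$. Given $\eta:\lambda\to\{0,1\}$, let $W_\eta^F$ be the wide pushout over $N_*$ of the modules $P_{\eta(i)}$, for $i\in F$. Since $M\cap N_*=M_0$ in each $P_\ell$, the copies of $M$ in $W_\eta^F$ generate a canonical copy of $M^F$, which we identify with $M^F$.

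\step{4}{For each $\eta$ we have $M^\lambda\sk W_\eta^\lambda$, and $W_\eta^{\{i\}}\sk W_\eta^\lambda$ for all $i<\lambda$.}

We show by induction on the size of a finite $F$ that $M^F\sk W_\eta^F$ and that $[N_*,M_0]$ is $\nu$-pure in $[W_\eta^F,M^F]$. For $F=\emptyset$ this says only that $M_0\sk N_*$. Assume it for $F$, and let $F'=F\cup\{i\}$ with $i\notin F$. By Remark~\ref{rem:pairs}(2), $[W_\eta^{F'},M^{F'}]$ is the pushout of $[P_{\eta(i)},M]$ and $[W_\eta^F,M^F]$ over $[N_*,M_0]$. By $(*_3)$ and Lemma~\ref{lem:full}(3), $[W_\eta^F,M^F]$ is $\nu$-full in it. This gives the purity assertion for $F'$, and Corollary~\ref{cor:strong}(2) gives
\[
M^{F'}\sk W_\eta^{F'}\qquad\text{and}\qquad W_\eta^F\sk W_\eta^{F'}.
\]
So the $W_\eta^F$ with $F$ finite form a directed system in $\K$, with union $W_\eta^\lambda$. The corresponding $M^F$ are strong in this union, and by coherence and smoothness so is $M^\lambda$.

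Let $r_\eta=\ortp(\bar c/M^\lambda;W_\eta^\lambda)$. By $(*_3)$ and $(*_4)$, the $i$-th copy of $N$ is strong in $W_\eta^\lambda$, and in it $\bar c$ is the copy of $\bar a_{\eta(i)}$. So the restriction of $r_\eta$ to $M^{\{i\}}$ is the image of $p_{\eta(i)}$ under the canonical isomorphism $M\to M^{\{i\}}$. Since $p_0\neq p_1$, the $2^\lambda$ types $r_\eta$ are distinct. But $|M^\lambda|=\lambda$, which contradicts the choice of $\lambda$.
\end{proof}

\section{Examples}

In this section we show that the syntactic hypothesis in Theorem~\ref{thm:mu}, the bounds in Theorems~\ref{thm:aec} and~\ref{thm:stable}, and amalgamation in Theorem~\ref{thm:tame} cannot be improved or omitted. To distinguish types we use the following observation. If a relation is preserved and reflected by all $\K$-embeddings, then its instances over $M$ are invariants of orbital types over $M$.

\subsection{Comparing heights in abelian groups}

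Fix a prime $p$. For an abelian group $A$, let $p^0A=A$ and $p^{\beta+1}A=p(p^\beta A)$, and take intersections at limits. The \emph{height} $h_A(a)$ is the largest $\beta$ with $a\in p^\beta A$, or $\infty$ if $a$ lies in all these subgroups. We put $\infty+1=\infty$. Let $\sk$ be the relation defined in Theorem~\ref{intro:height}.

\begin{theorem}\label{thm:height}
$(\Ab,\sk)$ is a fully $\aleph_0$-tame $\aleph_1$-AEC, and $\sk$ refines direct summands. The class is not almost $\lambda$-stable for any infinite $\lambda$.
\end{theorem}

A \emph{valuation} on $A$ is a map $v:A\to\mathrm{Ord}\cup\{\infty\}$ such that
\[
v(0)=\infty,\qquad v(a-b)\geq\min(v(a),v(b)),\qquad v(pa)\geq v(a)+1.
\]
Call $v$ \emph{rooted} if, whenever $v(a)\geq v(c)+1$, there is $b$ with $pb=a$ and $v(b)\geq v(c)$. Two valuations are \emph{equivalent} if they induce the same preorder on $A$. Note that $v(a)\geq v(c)+1$ holds if and only if $v(a)>v(c)$ or $v(a)=v(0)$. So all the conditions above can be expressed in terms of the preorder.

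\begin{lemma}\label{lem:rooted}
A valuation on $A$ is rooted if and only if it is equivalent to $h_A$. In particular, for $A\leq B$ we have $A\sk B$ if and only if $h_B\restriction A$ is rooted.
\end{lemma}

\begin{proof}
The definition of height shows that $h_A$ is a rooted valuation. Conversely, let $v$ be rooted. Passing to an equivalent valuation, assume that its ordinal values form an ordinal $\delta$. Put $A_\beta=\{a\mid v(a)\geq\beta\}$. Then $A_0=A$, the chain is continuous at limits, and $A_{\beta+1}=pA_\beta$ for $\beta<\delta$. Taking $c=0$ in the definition of rootedness gives $A_\delta=pA_\delta$. Thus $A_\beta=p^\beta A$ for all $\beta$.
\end{proof}

The next construction is a variant of one due to Richman and Walker \cite{RW}.

\begin{lemma}\label{lem:hull}
Each valued group $(A,v)$ has an extension $\widehat A$ with a rooted valuation extending $v$, such that:
\begin{enumerate}[(1),leftmargin=*]
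\item an isomorphism $A\to A'$ which preserves and reflects the preorders extends to an isomorphism $\widehat A\to\widehat{A'}$;
\item if $A\leq B$ carries the restriction of the valuation of $B$, then $\widehat A\sk\widehat B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each pair $j=(a_j,\beta_j)\in A\times v(A)$ with $v(a_j)\geq\beta_j+1$, adjoin to $A$ a generator $b_j$ subject to $pb_j=a_j$. Each element of the resulting group is uniquely a finite sum $a+\sum n_jb_j$ with $a\in A$ and $0\leq n_j<p$. Give it the least of the values $v(a)$ and $\beta_j$ with $n_j\neq0$. The elements of value at least $\beta$ form the subgroup generated by those of $A$ and the $b_j$ with $\beta_j\geq\beta$. Multiplication by $p$ sends them to elements of value at least $\beta+1$. So we have a valuation which extends $v$ and has no new values.

Iterate this $\omega$ times and let $\widehat A$ be the union. Its valuation is rooted. The construction depends only on the preorder, which gives (1). In (2), the normal forms identify $\widehat A$ with a subgroup of $\widehat B$ carrying the restricted valuation, and Lemma~\ref{lem:rooted} applies.
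\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:height}]
Transitivity and coherence are clear. Heights in a direct summand agree with heights in the whole group, so $\sk$ refines direct summands.

\step{1}{Every $X\subseteq B$ lies in some $A\sk B$ with $|A|\leq|X|+\aleph_0$.}

Close $X$ under the group operations and under witnesses to the rootedness of $h_B$, and use Lemma~\ref{lem:rooted}.

\step{2}{Continuity and smoothness hold for $\aleph_1$-directed systems.}

Let $A$ be the union of such a system $(A_i)_{i\in I}$. The height preorders of the $A_i$ combine to a total preorder on $A$. It is well founded, since any countable sequence lies in one $A_i$. Let $v$ be its rank function, with the value $\infty$ on the class of $0$. The conditions for a rooted valuation pass to the union, so by Lemma~\ref{lem:rooted} this preorder is the height preorder of $A$. Both assertions follow.

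\step{3}{The class is fully $\aleph_0$-tame.}

Let $M\sk N$, let $\bar a$ be a tuple from $N$, and give $N$ and $A=M+\langle\bar a\rangle$ the valuation $h_N$. By Lemmas~\ref{lem:rooted} and~\ref{lem:hull}(2), both $N$ and $\widehat A$ are strong in $\widehat N$. So $\ortp(\bar a/M;N)=\ortp(\bar a/M;\widehat A)$. Now suppose that $\ortp(\bar a'/M;N')$ has the same restrictions to all countable strong submodels of $M$, and define $A'$ likewise. Any equation, or comparison of heights, between elements of $A$ involves only finitely many elements of $M$. By $(*_1)$, the map fixing $M$ and sending $\bar a$ to $\bar a'$ therefore defines an isomorphism $A\to A'$ of preordered groups. By Lemma~\ref{lem:hull}(1), the two types are equal.

\step{4}{The class is not almost $\lambda$-stable.}

Let $\vartheta\leq\lambda$ be the least cardinal with $2^\vartheta>\lambda$. On $V=(\mathbb Z/p\mathbb Z)^\vartheta$ let $v(x)$ be the index of the first nonzero coordinate of $x$, with $v(0)=\infty$. This is a valuation. There are at most $\lambda$ sequences of bounded support, so by $(*_1)$ they lie in some $M\sk\widehat V$ of size $\lambda$. Let $x\neq y$ in $V$ first differ at $\beta$. Let $s\in M$ agree with $x$ up to and including $\beta$ and vanish afterwards, and let $e\in M$ be the $\beta$-th unit vector. Then $v(x-s)>v(e)=v(y-s)$. Since $v$ orders $V$ as height in $\widehat V$ does, $x$ and $y$ have different types over $M$. Hence $|\gS(M;\widehat V)|\geq2^\vartheta>\lambda$.
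\end{proof}

\begin{corollary}\label{cor:height}
If $(\Ab,\sk')$ is a $\mu$-AEC with $\sk'$ syntactic, then $\sk$ does not refine $\sk'$. In particular $\sk$ is not syntactic, and it does not refine $\nu$-purity for any $\nu$.
\end{corollary}

\begin{proof}
Otherwise Theorem~\ref{thm:mu} and Fact~\ref{fact:ap}(3) would make $(\Ab,\sk)$ almost stable. For the last assertion, $\nu$-purity is syntactic and gives a $\nu$-AEC \cite[Section~4 and Proposition~7.12]{CP}.
\end{proof}

Thus strong coherence cannot be dropped from the cofinality and almost stability results \cite[Corollary~7.55, Theorem~7.57]{CP}. We do not claim that the class above has AP, and the following remains open.

\begin{question}
Let $\K$ be a $\mu$-AEC of modules with AP in which every chain has an upper bound. Must $\K$ be stable?
\end{question}

\subsection{Optimality of the bounds}

The next two examples use the same ring.

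\begin{context}\label{con:ring}
Let $\kappa$ be infinite, and let $R$ be the free associative $\mathbb F_2$-algebra on generators $d$ and $t_i$ ($i<\kappa$). Given $\delta<(2^\kappa)^+$, fix distinct functions $\eta_\beta:\kappa\to\mathbb F_2$ for $\beta\leq\delta$. For an $R$-module $N$ put
\[
N_\beta=\{x\in N\mid t_ix=\eta_\beta(i)x\text{ for all }i<\kappa\}.
\]
The sum of these subspaces is direct. A nonzero $x\in N_\beta$ has \emph{level} $\ell(x)=\beta$.
\end{context}

The first example codes the cumulative hierarchy, as in the classical lower bounds for Hanf numbers. The coding of labelled trees by modules is in the spirit of G\"obel and Shelah \cite{GS}.

\begin{proposition}\label{prop:hanf}
For each $\alpha<(2^\kappa)^+$ there is an AEC $\K=(\rmod,\sk)$ with $\LS(\K)=\kappa$ which is not almost $\lambda$-stable for any $\lambda$ with $\kappa\leq\lambda\leq\beth_\alpha$.
\end{proposition}

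Given $\xi<\beth_{(2^\kappa)^+}$, we may take $\lambda=2^{\xi+\kappa}$ and $\alpha$ large. This proves the last assertion of Theorem~\ref{intro:aec}.

\begin{proof}
Use Context~\ref{con:ring} with $\delta=\omega+\alpha$. In each module $N$ define two relations between an element $x$ that has a level and an arbitrary element $y$, by recursion on $\ell(x)$:
\begin{align*}
x\sqsubseteq y&\iff y\in N_{\ell(x)}\text{, and }x'\lhd y\text{ whenever }dx'=x\text{ and }\ell(x')<\ell(x);\\
x\lhd y&\iff x\sqsubseteq y'\text{ for some }y'\text{ with }dy'=y.
\end{align*}
Let $M\sk N$ if $M\leq N$ and both relations of $M$ are the restrictions of those of $N$.

\step{1}{This is an AEC with L\"owenheim--Skolem number $\kappa$.}

Coherence is clear. Along a directed system, a witness to $x\lhd y$ or to $x\not\sqsubseteq y$ remains a witness. So the unions of the relations satisfy the recursion, whose solution is unique. This gives continuity and smoothness. A submodule closed under a choice of such witnesses is strong, by induction on levels, and each pair $(x,y)$ needs at most two witnesses.

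We now construct a module. By recursion on $\beta<\delta$ choose a nonempty set $U_\beta$ of pairs $(\beta,s)$, where $s\subseteq U_{<\beta}=\bigcup_{\gamma<\beta}U_\gamma$, such that the sets $s$ form an antichain under inclusion. When $U_{<\beta}$ is infinite, take this antichain of size $2^{|U_{<\beta}|}$. Then $|U_{<\delta}|\geq\beth_\alpha$. Let $U_\delta$ consist of all pairs $(\delta,s)$ with $s\subseteq U_{<\delta}$. For $u=(\beta,s)$ write $s(u)=s$.

A \emph{node} is a nonempty finite sequence $(u_0,\dots,u_n)$ from $U_{<\delta}\cup U_\delta$ with $u_{k+1}\in s(u_k)$ for $k<n$. Let $N$ be the $\mathbb F_2$-space with the nodes as a basis. Let $d$ delete the last entry of a node, and send nodes of length one to $0$. Let $t_i$ multiply a node ending in $U_\beta$ by $\eta_\beta(i)$. Then $N_\beta$ is spanned by the nodes ending in $U_\beta$.

\step{2}{If a node $\sigma$ ends in $u\in U_{<\delta}$ and $\sigma\sqsubseteq y$, then every node in the support of $y$ ends in $u$.}

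We use induction on $\beta=\ell(\sigma)$. A node $\tau$ in the support of $y$ ends in some $u^*\in U_\beta$. For $u'\in s(u)$ there is $y'$ with $dy'=y$ and $\sigma^\frown u'\sqsubseteq y'$. Some node $\tau^\frown u''$ lies in the support of $y'$, and $u''=u'$ by induction. Hence $s(u)\subseteq s(u^*)$, and so $u=u^*$.

\step{3}{For $u\in U_{<\delta}$ and $w\in U_\delta$, we have $(u)\lhd(w)$ if and only if $u\in s(w)$.}

If $dy'=(w)$, the support of $y'$ contains a node $(w,u')$. If also $(u)\sqsubseteq y'$, then $u'=u$ by $(*_2)$. Conversely, let $u\in s(w)\cap U_\beta$. Let $f$ be the linear map that prefixes $w$ to the nodes beginning with $u$ and sends all other nodes to $0$. It preserves each $N_\gamma$, and $df=fd$ on $N_\gamma$ for $\gamma<\beta$. By induction, $x\sqsubseteq f(x)$ for all $x$ of level at most $\beta$. In particular $(u)\sqsubseteq(w,u)$, so $(u)\lhd(w)$.

Finally, take $X\subseteq U_{<\delta}$ of size $\lambda$, and $M\sk N$ of size $\lambda$ containing $(u)$ for all $u\in X$. By $(*_3)$, the nodes $(w)$ with $w\in U_\delta$ and $s(w)\subseteq X$ have $2^\lambda$ distinct types over $M$.
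\end{proof}

\begin{proposition}\label{prop:exponent}
There is an AEC $\K$ of $R$-modules with AP and $\LS(\K)=\kappa$ such that, for $\lambda\geq\kappa$, $\K$ is $\lambda$-stable if and only if $\lambda^{2^\kappa}=\lambda$.
\end{proposition}

\begin{proof}
Use Context~\ref{con:ring} with $\delta=2^\kappa$. Call a module $N$ \emph{graded} if $N=\bigoplus_{\beta\leq\delta}N_\beta$. Polynomials in the $t_i$ separate any finitely many of the $\eta_\beta$. So submodules and quotients of graded modules are graded, with the induced components. Put $N^{\geq\beta}=\sum_{\gamma\geq\beta}d(N_\gamma)$.

Let $\bK$ consist of the graded $N$ in which, for each $x\in N^{\geq0}$, there is a largest $\beta\leq\delta$ with $x\in N^{\geq\beta}$. Call it $v_N(x)$, and put $v_N(x)=-1$ for $x\notin N^{\geq0}$. For members of $\bK$, let $M\sk N$ if $M\leq N$ and $v_M=v_N\restriction M$. The operations $N\mapsto N^{\geq\beta}$ commute with directed unions, and each value $v_N(x)$ is witnessed by finitely many elements. So $\K=(\bK,\sk)$ is an AEC with $\LS(\K)=\kappa$.

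\step{1}{Let $P$ be graded, and let $v:P\to\{-1\}\cup(\delta+1)$ be such that, for each $\beta\leq\delta$, the set $\{x\mid v(x)\geq\beta\}$ is a subspace containing $d(P_\beta)$. Then there is $N\in\bK$ with $P\leq N$ and $v_N\restriction P=v$.}

For each $x$ with $v(x)\geq0$, add a new basis vector of level $v(x)$ which $d$ sends to $x$. In the resulting module, $N^{\geq\beta}=\{x\in P\mid v(x)\geq\beta\}$.

\step{2}{$\K$ has AP.}

Let $M\sk A,B$ and $P=A\oplus_MB$. Then $P$ is graded and $P^{\geq\beta}=A^{\geq\beta}+B^{\geq\beta}$. Since $M\cap B^{\geq\beta}=M^{\geq\beta}$, we have $A\cap P^{\geq\beta}=A^{\geq\beta}$, and symmetrically for $B$. Put $v(x)=\sup\{\beta\mid x\in P^{\geq\beta}\}$, with $\sup\emptyset=-1$. This function extends $v_A$ and $v_B$. The set $\{x\mid v(x)\geq\beta\}$ is $\bigcap_{\gamma<\beta}P^{\geq\gamma}$ for limit $\beta>0$, and is $P^{\geq\beta}$ otherwise. So $(*_1)$ yields an amalgam.

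By Theorem~\ref{thm:stable}, it remains to treat $\lambda\geq\kappa$ with $\lambda^{2^\kappa}>\lambda$. Let $\vartheta$ be least with $\lambda^\vartheta>\lambda$, so that $\vartheta\leq\min(\lambda,2^\kappa)$. Let $V$ be an $\mathbb F_2$-space of size $\lambda$, and make $P=V^\vartheta$ a module with $P=P_0$ and $d=0$. Let $v(x)$ be the index of the first nonzero coordinate of $x$, with $v(0)=\delta$, and take $N$ from $(*_1)$. There are $\lambda$ sequences of bounded support, and they lie in some $M\sk N$ of size $\lambda$. If $x\neq y$ in $P$, then $v(x-s)\neq v(y-s)$ for a suitable truncation $s\in M$ of $x$. So there are at least $\lambda^\vartheta>\lambda$ types over $M$.
\end{proof}

\subsection{Failure of tameness without amalgamation}

Our last example combines the use of extensions by $\mathbb Z$, due to Baldwin and Shelah \cite{BS}, with the behaviour of products of copies of $\mathbb Z$ below a measurable cardinal, which is also exploited in \cite{HMW2}. In \cite{HMW2} the class depends on the cardinal at which tameness fails; here it does not.

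\begin{proposition}\label{prop:nontame}
There is an AEC $\K$ of modules with $\LS(\K)=\aleph_0$ which is not $\kappa$-tame for any $\kappa$ such that there is no measurable cardinal $\leq\kappa$.
\end{proposition}

\begin{proof}
Modules over the ring of triangular $2\times2$ integer matrices are homomorphisms $\pi:H\to G$ of abelian groups. Let $\bK$ consist of those in which $\ker\pi\cong\mathbb Z$ and $\pi$ is zero or surjective. Let $M\sk N$ if $M$ is a submodule of $N$ with the same kernel. A directed system in which some $\pi$ is nonzero has surjective $\pi$ from that point on, so the union axioms hold. Small strong submodels are obtained by restricting $\pi$ to $\pi^{-1}(G_0)\to G_0$ for small $G_0\leq G$. Thus $\K$ is an AEC with $\LS(\K)=\aleph_0$.

Let $G$ be the quotient of $\mathbb Z^{\kappa^+}$ by the sequences of bounded support, and let $g$ be the class of the constant sequence $1$. By \L o\'s's theorem, if there is no measurable cardinal $\leq|I|$, then a homomorphism $\mathbb Z^I\to\mathbb Z$ that vanishes on the direct sum is zero \cite[Chapter~III]{EM}. Hence $\mathrm{Hom}(G,\mathbb Z)=0$. Consider
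\[
M=(\mathbb Z\xrightarrow{\,0\,}G)\ \sk\ N=(\mathbb Z\oplus G\to G),\qquad a=(0,g),\qquad b=(1,g).
\]

Let $G_0\leq G$ have size at most $\kappa$ and contain $g$. Choose representatives for its elements. Evaluating them at a sufficiently large coordinate gives a homomorphism $f:G_0\to\mathbb Z$ with $f(g)=1$. Then $(n,x)\mapsto(n+f(x),x)$ defines an automorphism of $(\mathbb Z\oplus G_0\to G_0)\sk N$ which fixes $(\mathbb Z\to G_0)$ and sends $a$ to $b$. So $a$ and $b$ have the same type over each strong submodel of $M$ of size at most $\kappa$.

In any triple $(c,M,N')$ equivalent to $(a,M,N)$ we have $\pi(c)=g\neq0$, so $\pi$ is surjective in $N'$. A $\K$-embedding over $M$ between two such models restricts to an isomorphism between the inverse images of $G$. If $a$ and $b$ had the same type over $M$, composing these isomorphisms would give an automorphism of $N$ over $M$ sending $a$ to $b$. It would have the form $(n,x)\mapsto(n+f(x),x)$ with $0\neq f\in\mathrm{Hom}(G,\mathbb Z)$, which is impossible.
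\end{proof}

\end{document}
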